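\documentclass[12pt]{amsart}
\usepackage{fullpage,stmaryrd,url,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\frakp}{\mathfrak{p}}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A sharp bound for inverses of perfect power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kedlaya showed that an automorphism of a perfect power series ring in one variable is an ordinary power series up to Frobenius. We prove a sharp inequality, in any number of variables, which bounds the denominators of the exponents in the inverse of an automorphism; its one-variable case is Kedlaya's theorem. We deduce the exact growth condition under which right invertibility to every finite order implies invertibility. We also determine the automorphisms of the perfectoid open unit disc.
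\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, an integer $n \geq 1$, and a perfect ring $R$ of characteristic $p$ with connected spectrum. Write $t = (t_1,\dots,t_n)$, put $S = R\llbracket t \rrbracket$, and let $S'$ be the $(t_1,\dots,t_n)$-adic completion of $R[t_1^{1/p^\infty},\dots,t_n^{1/p^\infty}]$. An element of $S'$ is a sum $\sum_\alpha c_\alpha t^\alpha$ over $\alpha \in \ZZ[p^{-1}]_{\geq 0}^n$ in which only finitely many nonzero terms have degree $|\alpha| = \sum_i \alpha_i$ below any given bound. The least such degree is denoted by $\ord$.

By a \emph{tuple} we mean an $n$-tuple $f$ of series without constant terms. Its support $\supp f$ is the union of the supports of its entries, and its order is the minimum of their orders. Substitution identifies tuples with continuous $R$-algebra endomorphisms of $S'$. We write $f \circ g = f(g_1,\dots,g_n)$, and call $f$ \emph{invertible} if it defines an automorphism.

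For $n=1$, Kedlaya \cite[Theorem~1]{kedlaya} proved that every invertible $f$ has the form $f_0^{p^m}$, where $m \in \ZZ$ and $f_0$ defines an automorphism of $S$. (Connectedness is needed for $m$ to be constant.) He also pointed out that this fails for $n=2$, since $(t_1, t_2 + u(t_1))$ is invertible for every perfect power series $u$ without constant term. His accompanying question on one-dimensional formal group laws has been settled by Kohlhaase \cite{kohlhaase}.

We show that what persists in every dimension is a relation between an automorphism and its inverse. The model is Gabber's bound $\deg f^{-1} \leq (\deg f)^{n-1}$ for polynomial automorphisms \cite[\S I.1]{bcw}, which for $n=1$ says that automorphisms of the line are affine.

Here the role of the polynomial degree is played by a function. For a tuple $f \neq 0$ and $r \geq 0$, let $\phi_f(r)$ be the order of $f(t+h) - f(t)$ when the $t_i$ have weight $1$ and the new variables $h_i$ have weight $r$. Put $v_p(\alpha) = \min_i v_p(\alpha_i)$. The degrees in $h$ of the monomials of $(t+h)^\alpha - t^\alpha$ have minimum $p^{v_p(\alpha)}$ and maximum $|\alpha|$, and distinct $\alpha$ contribute distinct monomials. Hence
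\begin{equation} \label{eq:phi}
\phi_f(r) = r \ord f \quad (r \leq 1), \qquad
\phi_f(r) = \min_{\alpha \in \supp f} \left\{ |\alpha| + p^{v_p(\alpha)} (r-1) \right\} \quad (r \geq 1).
\end{equation}
Thus $\phi_f$ is a concave piecewise linear bijection of $[0,\infty)$, analogous to a Herbrand function. For $q \in p^{\ZZ}$, all exponents of $f$ lie in $q^{-1}\ZZ^n$ if and only if $\phi_f(r) \geq r/q$ for all $r$. (Berger and Rozensztajn \cite{br} also detect bounded denominators by H\"older conditions, in their case for a group action.)

We also need the degree of $f$ as a covering. Over a field, if $f$ has finite support contained in $q^{-1} \ZZ^n$, put
\[
\deg f = q^{-n} \dim_R S/(f(t^q)), \qquad t^q = (t_1^q,\dots,t_n^q);
\]
this is independent of $q$. Call $g$ a \emph{right inverse of $f$ to order $N$} if $\ord(f \circ g - t) \geq N$. If $f$ has a right inverse to some order $N>1$, then its long truncations all have the same degree, which is a power of $p$ and is the same over every residue field of $R$ (Lemma~\ref{L:degree}). We call this $\deg f$.

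\begin{theorem} \label{T:main}
Let $f$ be an invertible tuple with inverse $g$. Put $d = \deg f$ and $\mu = (\ord f)^{n-1}/d$. Then $\ord g \geq \mu$, and for all $r \geq 0$,
\begin{equation} \label{eq:main}
\phi_g(\mu\, \phi_f(r)) \geq \frac{\mu}{d} \int_0^r \phi_f'(u)^n \,du.
\end{equation}
More generally, if $f$ is any tuple and $g$ is a right inverse of $f$ to order $N>1$, then $\ord g \geq \mu$ and \eqref{eq:main} holds whenever $\mu\, \phi_f(r) \leq N$.
\end{theorem}

For $n=1$ the integral equals $\phi_f(r)$, so \eqref{eq:main} says that $\phi_g(s) \geq s/d$ for all $s$. Hence $g = g_0(t^{1/d})$ with $g_0 \in S$. By symmetry $f = f_0^d$ with $f_0 \in S$, and then $g_0 \circ f_0 = t$. This is Kedlaya's theorem, which is not used in our proof.

For $n \geq 2$, the bound can be expressed through the numbers
\[
a_j(f) = \min\{|\alpha| : \alpha \in \supp f,\ v_p(\alpha) \leq -j\} \in (0,+\infty],
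\]
which up to a shift by $1$ are those used in \cite{kedlaya}. For instance, if $f$ is invertible and $\ord f = \deg f = 1$, then \eqref{eq:main} implies
\begin{equation} \label{eq:explicit}
a_{(n-1)j}(g) \geq (p^{n-1}-1) \sum_{l=1}^j p^{-(n-1)l} a_l(f) \qquad (j \geq 1).
\end{equation}
The series on the right also governs the existence of an inverse.

\begin{theorem} \label{T:criterion}
Suppose that $f$ has a right inverse to every finite order. If $\int_0^\infty \phi_f'(u)^n\,du = \infty$, then $f$ is invertible. This integral diverges whenever $\sum_{j \geq 1} p^{-(n-1)j} a_j(f) = \infty$.
\end{theorem}

For $n=1$ the divergence is automatic. For $n \geq 2$ both theorems are sharp, in the following sense.

\begin{theorem} \label{T:sharp}
Suppose that $n \geq 2$.
\begin{enumerate}
\item[(a)]
Let $1 < s_1 \leq s_2 \leq \cdots$ be an unbounded sequence of integers with $s_j \not\equiv 1 \pmod{p}$, and put $s_0 = 0$. There is a tuple $f$ over $\FF_p$, with $\ord(f-t) > 1$ and with right inverses to every finite order, such that $\phi_f'(r) = p^{-j}$ whenever $s_j < \phi_f(r) < s_{j+1}$. It is invertible if and only if $\int_0^\infty \phi_f'(u)^n\,du = \infty$, and in that case equality holds in \eqref{eq:main} for all $r$.
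\item[(b)]
For any positive reals $A_j$ with $\sum_{j \geq 1} p^{-(n-1)j} A_j < \infty$, there is a noninvertible tuple $f$ which has right inverses to every finite order and satisfies $a_j(f) \geq A_j$ for all $j \geq 1$.
\end{enumerate}
\end{theorem}

The method also strengthens the one-variable theorem, by allowing the coefficients to carry a topology.

\begin{theorem} \label{T:disc}
Let $K$ be a perfect field of characteristic $p$, complete for a nontrivial real valuation. Let $\calO_K$ be its valuation ring, $\frakn_K$ the maximal ideal, and $\varpi \in \frakn_K$ a nonzero element. Let $t$ be a single variable. Then every continuous $\calO_K$-algebra automorphism of the $(\varpi,t)$-adic completion of $\calO_K[t^{1/p^\infty}]$ with continuous inverse has the form
\[
t \mapsto f_0^{p^m}, \qquad m \in \ZZ, \quad f_0 \in \frakn_K + \calO_K^\times t + t^2 \calO_K\llbracket t \rrbracket.
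\]
\end{theorem}

This completion is the ring of functions bounded by $1$ on the perfectoid open unit disc over $K$. It is strictly larger than the $t$-adic completion treated in \cite{kedlaya}, as its elements may have infinitely many terms of bounded degree. Taking $K$ to be the completed perfection of $k((t_1))$, for $k$ a perfect field, one obtains all automorphisms in two variables over $k$ which fix $t_1$.

Our results do not give generators for the automorphism group when $n \geq 2$. In particular, we have not been able to answer the following question.

\begin{question}
For $n \geq 2$, is every invertible tuple a limit of invertible tuples each of which has bounded denominators?
\end{question}

\section{Proof of Theorem~\ref{T:main}}

The idea is to express the valuation of one coordinate of the inverse as an intersection number on a coordinate hyperplane, and to estimate that number from a Newton polygon. This is a local counterpart of the use of B\'ezout's theorem in Gabber's bound.

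We call a series \emph{polynomial} if its support is finite, and \emph{ordinary} if its exponents are integral. Composition is jointly continuous: we have $\ord(f \circ g) \geq \ord f \cdot \ord g$, and for polynomial $f$ continuity in $g$ is clear. For $\frakp \in \Spec R$, we write $f_\frakp$ for the image of $f$ over the perfect field $\kappa(\frakp)$.

If $f,g$ are polynomial tuples and $q \geq 1$ is a power of $p$ clearing their denominators, put
\begin{equation} \label{eq:tilde}
\tilde{f} = f(t^q), \qquad \tilde{g} = g(t^{q^2})^{1/q}.
\end{equation}
These tuples are ordinary, and $\tilde{f} \circ \tilde{g} = (f \circ g)(t^{q^2})$. Over a field, the ideals of $S$ generated by $\tilde{f}$ and $\tilde{g}$ have colengths $q^n \deg f$ and $q^n \deg g$.

\begin{lemma} \label{L:degree}
Suppose that $\ord(f \circ g - t) > 1$. There is $d \in p^{\ZZ}$ such that, for every $\frakp$, all polynomial tuples close enough to $f_\frakp$ have degree $d$, and all those close enough to $g_\frakp$ have degree $1/d$.
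\end{lemma}
\begin{proof}
First let $R$ be a field and let $f,g$ be polynomial. The entries of $\tilde{f} \circ \tilde{g}$ have initial forms $t_i^{q^2}$, so they generate an ideal of colength $q^{2n}$. This ideal is contained in $(\tilde{g})$. Hence substitution of $\tilde{g}$ makes $S$ a finite free module over itself, of rank $q^n \deg g$, and comparing colengths gives $\deg f \cdot \deg g = 1$. Both factors lie in $\ZZ[p^{-1}]$, so both are powers of $p$.

For general $f,g$ over a field, the hypothesis holds for all polynomial $f^*, g^*$ near $f,g$. Varying them separately in the identity $\deg f^* \cdot \deg g^* = 1$ proves the claim.

For general $R$, choose a polynomial $g^*$ with $\ord(f \circ g^* - t) > 1$, then a polynomial $f^*$ with $\ord(f^* \circ g^* - t) > 1$. By the case of a field, $\deg f_\frakp = 1/\deg g^*_\frakp = \deg f^*_\frakp$. An ideal of $\kappa(\frakp)\llbracket t \rrbracket$ has colength at least $e$ if and only if its sum with $(t)^e$ does. So $\deg f^*_\frakp$ and $\deg g^*_\frakp$ are discrete-valued upper semicontinuous functions of $\frakp$. As their product is $1$, they are locally constant, hence constant.
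\end{proof}

Let $C$ be an algebraically closed field of characteristic $p$, complete for a valuation $v$ with value group $\RR$. Denote its valuation ring, maximal ideal and residue field by $\calO$, $\frakn$ and $\kappa$, and denote reduction modulo $\frakn$ by a bar. For a series $F = \sum_\alpha F_\alpha T^\alpha$ over $\calO$ and $r>0$, put
\[
v_r(F) = \inf_\alpha \{v(F_\alpha) + r|\alpha|\}.
\]
The valuation of a vector is the minimum of the valuations of its entries.

A finitely presented torsion $\calO$-module has the form $M = \bigoplus_i \calO/(c_i)$, and we put $\lambda(M) = \sum_i v(c_i)$. These modules form an abelian category, on which the length $\lambda$ is additive.

\begin{lemma} \label{L:free}
Let $P$ be an ordinary polynomial tuple over $\calO$ such that $(\overline{P})$ has finite colength $e$ in $\kappa\llbracket T \rrbracket$. Then $Z \mapsto P$ makes $\calO\llbracket T \rrbracket$ a free $\calO\llbracket Z \rrbracket$-module of rank $e$. For $\eta \in \frakn^{\oplus n}$, the algebra $B = \calO\llbracket T \rrbracket/(P - \eta)$ is free of rank $e$ over $\calO$, and the $T_i$ are topologically nilpotent in $B$.
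\end{lemma}
\begin{proof}
Since $C$ is algebraically closed, we may lift $\kappa$ to a subfield of $\calO$. Choose a nonzero $\varpi \in \frakn$ with $P \equiv \overline{P}$ and $\eta \equiv 0$ modulo $\varpi$. Via $\overline{P}$, the ring $\kappa\llbracket T \rrbracket$ is free of rank $e$ over $\kappa\llbracket Z \rrbracket$. Reducing modulo powers of $(Z)$, extending scalars and passing to the limit, we see that a basis remains a basis of $(\calO/\varpi)\llbracket T \rrbracket$ over $(\calO/\varpi)\llbracket Z \rrbracket$. It is then a basis of $\calO\llbracket T \rrbracket$ over $\calO\llbracket Z \rrbracket$, since both rings are $\varpi$-adically complete and torsion-free. Specializing $Z$ to $\eta$ gives the freeness of $B$. Finally, the $T_i$ are nilpotent in $B/\varpi = (\calO/\varpi) \otimes_\kappa \kappa\llbracket T \rrbracket/(\overline{P})$.
\end{proof}

It follows that $B \otimes_{\calO} C$ has $e$ points $x$, counted with multiplicity, each of which lies in $\frakn^{\oplus n}$ and satisfies $P(x) = \eta$. If $b \in B$ vanishes at none of them, then
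\begin{equation} \label{eq:norm}
\lambda(B/bB) = v(\det(b \mid B)) = \sum_x v(b(x)).
\end{equation}

The next lemma is a form, over $\calO$, of the standard lower bound for a multiplicity by the volume under a Newton polyhedron (compare \cite{kouchnirenko}).

\begin{lemma} \label{L:newton}
Let $\theta: [0,\infty) \to [0,\infty)$ be concave, Lipschitz and eventually constant, with $\theta(0) = 0$. Let $J$ be an ideal of $A = \calO\llbracket T_2,\dots,T_n \rrbracket$ which contains a nonzero constant and a power of each variable. Suppose that $J$ is generated by $n$ elements $H_i$ with $v_r(H_i) \geq \theta(r)$ for all $r>0$. Then
\[
\lambda(A/J) \geq \int_0^\infty \theta'(r)^n\,dr.
\]
\end{lemma}
\begin{proof}
Each $A/J^k$ is a finitely presented torsion $\calO$-module. As $J^i/J^{i+1}$ is generated over $A/J$ by the monomials of degree $i$ in $H_1,\dots,H_n$, we have
\[
\lambda(A/J^k) \leq \binom{k+n-1}{n} \lambda(A/J).
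\]
For $z \geq 0$, put
\[
\theta^*(z) = \sup_{r > 0} \{\theta(r) - rz\} = \int_0^\infty \max\{\theta'(r) - z, 0\}\,dr;
\]
this function is continuous with compact support. An element of $J^k$ has $v_r \geq k\theta(r)$ for all $r$, so its coefficient of $T^\beta$ has valuation at least $k\theta^*(|\beta|/k)$. Therefore
\[
\lambda(A/J^k) \geq \sum_{\beta \in \ZZ_{\geq 0}^{n-1}} k\, \theta^*(|\beta|/k).
\]
Dividing by $k^n$ and letting $k \to \infty$ gives
\[
\frac{\lambda(A/J)}{n!} \geq \int_{\RR_{\geq 0}^{n-1}} \theta^*(|z|)\,dz = \frac{1}{n!} \int_0^\infty \theta'(r)^n\,dr,
\]
because $\max\{c - |z|,0\}$ has integral $c^n/n!$ over $\RR_{\geq 0}^{n-1}$. (For $n=1$, this domain is a point of mass $1$.)
\end{proof}

Let $\calS$ be the ring of series $\sum_\alpha F_\alpha T^\alpha$ over $\calO$, with $\alpha \in \ZZ[p^{-1}]_{\geq 0}^n$, in which only finitely many terms have $v(F_\alpha) + |\alpha|$ below any given bound. It is complete for $v_1$, and $v_r \geq \min\{1,r\}\, v_1$. As before, composition of tuples over $\calS$ is defined and jointly continuous. It commutes with reduction modulo $\frakn$.

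\begin{prop} \label{P:core}
Let $\rho>0$, let $\phi$ be a concave, strictly increasing, Lipschitz function on $[0,\rho]$ with $\phi(0) = 0$, and put $s = \phi(\rho)$. Let $F,G$ be tuples over $\calS$ such that
\[
v_r(F) \geq \phi(r) \quad (0 < r \leq \rho), \qquad v_r(F \circ G - T) > r \quad (0 < r \leq s).
\]
Then $d = \deg \overline{F}$ is defined, and
\[
v_s(G) \geq \frac{1}{d} \int_0^\rho \phi'(r)^n\,dr.
\]
\end{prop}
\begin{proof}
The second hypothesis gives $\ord(\overline{F} \circ \overline{G} - T) > 1$, so Lemma~\ref{L:degree} applies over $\kappa$. Delete from $F$ and $G$ the terms with $v_1 > M$. For $M$ large, this leaves $d$ and $v_s(G)$ unchanged, and it changes $F \circ G$ by a tuple with $v_1 > \max\{1,s\}$. Both hypotheses are thus preserved, and we may assume that $F,G$ are polynomial. We bound $v_s(G_1)$; the other entries are treated in the same way. Note that $G_1 \neq 0$, as $\deg \overline{G} = 1/d$ is finite.

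Choose $w,w' \in C$ with $v(w) = s$ and $v(w') = v_s(G_1)$. Since $\kappa$ is infinite, there is $u \in (\calO^\times)^n$ such that the reduction of $G_1(wT)/w'$ does not vanish at $\overline{u}$. Put $\eta = wu$. We claim that
\begin{equation} \label{eq:fiber}
z \in \frakn^{\oplus n},\ F(G(z)) = \eta \quad \Longrightarrow \quad v(G_1(z)) = v_s(G_1).
\end{equation}
Indeed, the second hypothesis gives $v(\eta - z) > \min\{v(z), s\}$. As $v(\eta) = s$, this forces $v(z) = s$ and $v(\eta - z) > s$. So $z/w$ reduces to $\overline{u}$, which proves the claim.

Define $\tilde{F}, \tilde{G}$ as in \eqref{eq:tilde}, and put
\[
B = \calO\llbracket T \rrbracket/(\tilde{F} - \eta), \qquad
B' = \calO\llbracket T \rrbracket/(\tilde{F} \circ \tilde{G} - \eta).
\]
By Lemma~\ref{L:free}, both are finite free over $\calO$, and $B'$ has rank $q^{2n}$. By the same lemma, $T \mapsto \tilde{G}$ makes $B'$ free of rank $q^n/d$ over $B$. For each point $x$ of $B' \otimes_{\calO} C$, we may apply \eqref{eq:fiber} to $z = x^{q^2}$ to get $v(\tilde{G}_1(x)) = v_s(G_1)/q$. By \eqref{eq:norm}, the modules $B'/\tilde{G}_1 B'$ and $B/T_1B$ are torsion, and
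\[
\frac{q^n}{d}\, \lambda(B/T_1 B) = \lambda(B'/\tilde{G}_1 B') = q^{2n-1} v_s(G_1).
\]

On the other hand, $B/T_1B$ is the quotient of $\calO\llbracket T_2,\dots,T_n \rrbracket$ by the $n$ elements $H_i = \tilde{F}_i(0,T_2,\dots,T_n) - \eta_i$. The variables are nilpotent in this quotient, and
\[
v_r(H_i) \geq \min\{v_{qr}(F), s\} \geq \phi(\min\{qr,\rho\}).
\]
Lemma~\ref{L:newton} gives $\lambda(B/T_1B) \geq q^{n-1} \int_0^\rho \phi'(r)^n\,dr$. Comparing this with the formula above, we see that the powers of $q$ cancel and the claim follows.
\end{proof}

To prove Theorem~\ref{T:main}, we move the origin to a generic point. Suppose that $\epsilon = f \circ g - t$ has order at least $N>1$. For the moment, let $\mu$ be any real number with $0 < \mu \leq \ord g$.

Fix $\frakp \in \Spec R$. The function $\ord$ is a valuation on the perfect power series ring over $\kappa(\frakp)$, so this ring embeds isometrically in a field $C$ as above. Let $y \in \frakn^{\oplus n}$ be the image of $t$; we call it a \emph{generic point} over $\frakp$. Put
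\begin{equation} \label{eq:translate}
x = g(y), \qquad F(T) = f(x+T) - f(x), \qquad G(T) = g(y+T) - g(y).
\end{equation}
Then $F,G$ are tuples over $\calS$, with $\overline{F} = f_\frakp$ and $v_s(G) = \phi_{g_\frakp}(s)$. Since $v(x) \geq \mu$, the definition of $\phi_f$ gives $v_u(F) \geq \mu\, \phi_f(u/\mu)$ for all $u>0$. Moreover, $F \circ G - T = \epsilon(y+T) - \epsilon(y)$, so
\[
v_u(F \circ G - T) \geq N \min\{1,u\} > u \qquad (0 < u < N).
\]
If $0 < \mu\,\phi_f(r) < N$, Proposition~\ref{P:core} applies with $\phi(u) = \mu\,\phi_f(u/\mu)$ and $\rho = \mu r$. It yields \eqref{eq:main} with $g_\frakp$ in place of $g$. As $R$ is reduced, $\phi_g = \inf_\frakp \phi_{g_\frakp}$, so \eqref{eq:main} holds for $g$. The endpoints of the range follow by continuity.

For small $r$, by \eqref{eq:phi}, the inequality just proved reads $\ord g \geq (\ord f)^{n-1}/d$. We may therefore take $\mu = (\ord f)^{n-1}/d$. An actual inverse is a right inverse to every order, so this proves all of Theorem~\ref{T:main}.

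\section{Proof of Theorem~\ref{T:criterion}}

We first check that substituting an approximate inverse cannot raise orders too much.

\begin{lemma} \label{L:order}
If $\ord(f \circ g - t) > 1$, then $\ord u \geq \ord f \cdot \ord(u \circ g)$ for all $u \in S'$.
\end{lemma}
\begin{proof}
By continuity, we may assume that $g$ is polynomial. Choose $\frakp$ with $\ord u_\frakp = \ord u$, and let $x$ be a generic point over $\frakp$. By Lemmas~\ref{L:degree} and~\ref{L:free}, applied to $g(T^q)$ for suitable $q$, there is $y \in \frakn^{\oplus n}$ with $g(y) = x$. Then $y \neq 0$ and $v(f(x) - y) > v(y)$, so $v(y) = v(f(x)) \geq \ord f$. Hence
\[
\ord u = v(u(x)) = v((u \circ g)(y)) \geq \ord f \cdot \ord(u \circ g). \qedhere
\]
\end{proof}

Suppose that the integral in Theorem~\ref{T:criterion} diverges. For each integer $N \geq 2$, let $g_N$ be a right inverse of $f$ to order $N$. By Theorem~\ref{T:main}, we have $\ord g_N \geq \mu$, and $\omega_N = \phi_{g_N}(N)$ tends to infinity. For $M \geq N$, substituting $h = f \circ g_M - t$ into $g_N(t+h) - g_N(t)$ gives
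\[
\ord(g_N \circ f \circ g_M - g_N) \geq \omega_N.
\]
The case $M=N$ and Lemma~\ref{L:order} give $\ord(g_N \circ f - t) \geq \omega_N \ord f$, whence
\[
\ord(g_N \circ f \circ g_M - g_M) \geq \mu\, \omega_N \ord f.
\]
The sequence $g_N$ is therefore Cauchy, and its limit $g$ satisfies $f \circ g = g \circ f = t$.

It remains to compare the integral with the series. For $n=1$ the integral diverges because $\phi_f$ is unbounded, so suppose that $Q = p^{n-1} > 1$. Write $a_l = a_l(f)$, and define $\Psi$ by
\begin{equation} \label{eq:Psi}
\Psi(\phi_f(r)) = \int_0^r \phi_f'(u)^n\,du, \qquad \text{so that} \quad \Psi'(\phi_f(r)) = \phi_f'(r)^{n-1}.
\end{equation}
Choose $l_0 \geq 1$ with $\ord f \geq p^{1-l_0}$, and let $l \geq l_0$. If $r>1$ and $\phi_f(r) < a_l$, then any $\alpha$ attaining the minimum in \eqref{eq:phi} has $v_p(\alpha) \geq 1-l$. For $r<1$, the slope is $\ord f \geq p^{1-l}$. Hence $\Psi' \geq Q^{1-l}$ on $(0,a_l)$ wherever $\Psi'$ is defined. As the $a_l$ are nondecreasing, for $j \geq l_0$ and almost all $s < a_j$ we obtain
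\[
\Psi'(s) - Q^{-j} \geq \sum_{l_0 \leq l \leq j,\ a_l > s} (Q^{1-l} - Q^{-l}).
\]
Integrating gives
\begin{equation} \label{eq:sum}
\int_0^{a_j} (\Psi'(s) - Q^{-j})\,ds \geq (Q-1) \sum_{l=l_0}^j Q^{-l} a_l.
\end{equation}
So $\Psi$ is unbounded if the series diverges, which completes the proof of Theorem~\ref{T:criterion}.

The same estimate gives \eqref{eq:explicit}. In that situation we may take $l_0 = 1$, and \eqref{eq:main} reads $\phi_g \geq \Psi$. By \eqref{eq:phi}, any $\alpha \in \supp g$ with $v_p(\alpha) \leq -(n-1)j$ satisfies $|\alpha| \geq \Psi(s) - Q^{-j}s$ for all $s \geq 1$. Now let $s$ tend to $a_j$ and apply \eqref{eq:sum}.

\section{Proof of Theorem~\ref{T:sharp}}

We compose triangular automorphisms, reversing the order of the variables at each step. Put $c_j = 1 + (1-p^{-1})(s_j - 1)$, so that $c_j>1$ and $pc_j$ is an integer prime to $p$. Define
\[
E_j = \begin{cases}
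(t_1 + t_2^{c_j}, \dots, t_{n-1} + t_n^{c_j}, t_n) & (j \text{ odd}), \\
(t_1, t_2 + t_1^{c_j}, \dots, t_n + t_{n-1}^{c_j}) & (j \text{ even}).
\end{cases}
\]
Let $f^{(m)} = E_m \circ \cdots \circ E_1$, with inverse $g^{(m)} = E_1^{-1} \circ \cdots \circ E_m^{-1}$.

Let $w$ be the weighted order in which the $t_i$ have weight $1$ and the $h_i$ have a common weight greater than $1$. We follow the pair $(t,t+h)$ through these compositions. At each stage we have a pair $(x,x')$ all of whose coordinates have $w=1$. We call the numbers $w(x'_i - x_i) > 1$ its \emph{gaps}. If the $i$-th gap is $\sigma$, then since $pc_j$ is prime to $p$,
\[
w\big((x'_i)^{c_j} - x_i^{c_j}\big) = c_j + \frac{\sigma-1}{p} = L_j(\sigma), \qquad \text{where } L_j(\sigma) = s_j + \frac{\sigma - s_j}{p}.
\]
Note that $L_j(\sigma) > \sigma$ if $\sigma < s_j$, while $s_j < L_j(\sigma) < \sigma$ if $\sigma > s_j$. By continuity, we may ignore the finitely many weights for which the least gap equals some $s_j$ at some stage.
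\begin{itemize}
\item
Consider $f^{(m)}$, starting with all gaps equal to $r$. Let $\sigma$ be the least gap just before $E_j$ is applied. If $\sigma < s_j$, then neither $E_j$ nor any later factor changes the least gap. Suppose that $\sigma > s_j$, and that $\sigma$ is the gap at each coordinate which $E_j$ raises to the power $c_j$. Then the new least gap is $L_j(\sigma)$, and it is attained at each coordinate which $E_j$ modifies. These are the coordinates which $E_{j+1}$ raises to the power $c_{j+1}$, so the argument continues. Hence
\[
\phi_{f^{(m)}} = \theta_m \circ \cdots \circ \theta_1, \qquad \theta_j(\sigma) = \min\{\sigma, L_j(\sigma)\}.
\]
For $j<m$, this function has slope $p^{-j}$ where its value lies in $(s_j, s_{j+1})$.
\item
Consider $g^{(m)}$, starting with all gaps equal to $s$. For odd $j$, the point $x = E_j^{-1}(y)$ is computed by $x_n = y_n$ and $x_i = y_i - x_{i+1}^{c_j}$. If all gaps equal $\sigma < s_j$, they remain so. If the least gap is $\sigma > s_j$ and is attained at coordinate $n$, then by induction on $i$ the new gap at coordinate $n-i$ is $s_j + p^{-i}(\sigma - s_j)$. The new least gap is thus attained at coordinate $1$, and it exceeds $s_j \geq s_{j-1}$. For even $j$ the coordinates are reversed, so again the argument continues. Hence
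\[
\phi_{g^{(m)}} = \psi_1 \circ \cdots \circ \psi_m, \qquad \psi_j(\sigma) = \min\{\sigma,\ s_j + p^{1-n}(\sigma - s_j)\}.
\]
For $j<m$, this function has slope $p^{-(n-1)j}$ on $(s_j, s_{j+1})$.
\end{itemize}

Since $\ord(f^{(m+1)} - f^{(m)}) \geq c_{m+1}$, the $f^{(m)}$ converge to a tuple $f$ with $\ord(f-t) > 1$. For each $r$ we have $\phi_f(r) = \phi_{f^{(m)}}(r)$ for $m$ large, so $\phi_f$ has the required slopes. Also,
\[
f \circ g^{(m)} - t = (f - f^{(m)}) \circ g^{(m)}
\]
has order at least $c_{m+1}$, so $f$ has right inverses to every finite order. If the integral diverges, then $f$ is invertible by Theorem~\ref{T:criterion}.

Conversely, suppose that $f$ has an inverse $g$. Then $g^{(m)} = g \circ (f \circ g^{(m)})$ converges to $g$, so $\phi_g$ has slope $p^{-(n-1)j}$ on $(s_j,s_{j+1})$ for all $j$. That is, $\phi_g$ is the function $\Psi$ of \eqref{eq:Psi}. As $d = \mu = 1$, this is equality in \eqref{eq:main}. Since $\phi_g$ is unbounded, the integral diverges. This proves (a).

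For (b), we first note that the tuple just constructed satisfies $a_j(f) \geq s_j/2$. Indeed, let $r>1$ be the point with $\phi_f(r) = s_j$. The slopes of $\phi_f$ on $(0,r)$ are at least $p^{1-j}$, so $r \leq p^{j-1}s_j$. By \eqref{eq:phi},
\[
a_j(f) \geq s_j - p^{-j}r \geq s_j/2.
\]
Now take $s_j = p \sum_{l \leq j} \lceil A_l \rceil$. Then $a_j(f) \geq A_j$, while
\[
\int_0^\infty \phi_f'(u)^n\,du = \sum_{j \geq 0} p^{-(n-1)j}(s_{j+1} - s_j) = p \sum_{j \geq 0} p^{-(n-1)j} \lceil A_{j+1} \rceil < \infty.
\]
By (a), $f$ is not invertible.

\section{Proof of Theorem~\ref{T:disc}}

Let $f$ and $g$ be the images of $t$ under the automorphism and its inverse. Since $f$ is topologically nilpotent, $f(0) \in \frakn_K$. The conclusion is unaffected by adding an element of $\frakn_K$ to $f$, because $K$ is perfect. We may therefore compose with a translation and assume that $f(0) = g(0) = 0$.

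The ring in question is complete for the valuation $v_1$. Embed it isometrically in a field $C$ as in \S 2, let $y$ be the image of $t$, and define $F,G$ by \eqref{eq:translate}. Then $F \circ G = T$. The reductions of $F,G$ are those of $f,g$, which have degrees $d$ and $1/d$ for some $d \in p^{\ZZ}$.

The function $\phi(r) = v_r(F)$ is concave and lies between $0$ and $r \ord \overline{F}$, so it extends to a Lipschitz function with $\phi(0) = 0$. It is strictly increasing and unbounded because $F(0) = 0$. Proposition~\ref{P:core} with $n=1$ thus gives $v_s(G) \geq s/d$ for all $s>0$. Writing $g = \sum_\alpha g_\alpha t^\alpha$, we have as in \eqref{eq:phi}
\[
v_s(G) = \min_\alpha \left\{ v(g_\alpha) + \alpha + p^{v_p(\alpha)}(s-1) \right\} \qquad (s \geq 1).
\]
Letting $s \to \infty$ shows that $p^{v_p(\alpha)} \geq 1/d$ whenever $g_\alpha \neq 0$. Hence $g = g_0(t^{1/d})$ with $g_0 \in t\calO_K\llbracket t \rrbracket$. By symmetry, $f = f_0^d$ with $f_0 \in t\calO_K\llbracket t \rrbracket$. Finally $g_0 \circ f_0 = t$, so the linear coefficient of $f_0$ is a unit, as required.

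\end{document}
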